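# Finite-Size Morphology and Amplitude of a Canonical Fluctuation Diagnostic Across Ehrenfest Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the evidence of three computed examples, the energy-cumulant ratio $\Xi=\kappa_3/\kappa_2^3$ has been reported to show paired extrema at first- and second-order phase transitions and a jump at a third-order one. We prove size-dependent laws for this diagnostic. At a nondegenerate first-order transition of two-phase type, we find all extrema of $\Xi$ and of its higher-order analogues near the transition. In a system of size $N$ with latent heat $\ell$, two spikes of universal shape always occur. A further extremum occurs on a given side exactly when the pure-phase cumulants satisfy $3c_3^2>c_2c_4$, and it lies at distance asymptotic to $3\ln N/(\ell N)$ in inverse temperature. The two-phase hypothesis holds for the square-lattice Potts model with any $q\ge5$. For large $q$ the paired extrema merge with the transition, and the limiting curve has a jump and no extremum. Shape therefore does not distinguish first from third order. Amplitude separates all three benchmarks: the maximum of $N^2|\Xi|$ is of order $N$ for the Potts model, $N^{1/2+o(1)}$ for the Ising model and $1$ for the ideal Bose gas.

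**2020 MR Subject Classification:** 82B20, 82B26

## 1 Introduction

The Ehrenfest order of a phase transition is the order of the first singular derivative of the free energy [1]. A finite system has an analytic free energy, so this order must be inferred from smooth response curves and their dependence on size.

Microcanonical inflection-point analysis (MIPA) extracts further structure from such curves [2]. It calls a positive local minimum of the third derivative of the entropy an independent third-order transition, and a negative local maximum a dependent one. Both occur in the two-dimensional Ising model [3]. Wang et al. [4] introduced the canonical counterpart $\Xi=\kappa_3/\kappa_2^3$ and related it to MIPA when the energy distribution has a single peak.

Wang, Liu, Tang and Di [5] then compared three systems. They found paired extrema for the eight-state Potts and Ising models, described them as stable in system size, and found a jump for the ideal Bose gas. They concluded that $\Xi$ is not a direct classifier of Ehrenfest order.

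Finite-size theory supplies part of what is needed to go further. The two-phase description of first-order rounding [6] was proved by Borgs, Kotecký and Miracle-Solé in the range of contour expansions, which includes the Potts model at large $q$ [7,8]. De La Vega, Poberezhniuk and Vovchenko [9] recently derived universal cumulant ratios when both phases keep nonvanishing weight. Pure-phase Potts cumulants have been expanded in $q^{-1/2}$ [10,11], and the rounding of the specific heat is known for the Ising model [12] and the ideal Bose gas [13]. These works do not locate the extrema of $\Xi$. As we show, the finite-size extrema occur where the minority phase has weight of order $N^{-1}$ or $N^{-3}$.

We replace the three examples of [5] by the following results.

1. At a nondegenerate first-order transition of two-phase type, we determine the number, positions and heights of the extrema of $\Xi$, and extend the count to every higher order (Theorem 1).
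2. For the Potts model with any $q\ge5$, one sign decides whether each member of the pair merges with the transition or persists. For large $q$ both merge, and the limiting curve has the jump morphology that [5] found for third order (Theorem 2).
3. The amplitude of $\Xi$ distinguishes two-phase transitions from transitions without latent heat. Its growth exponents for the three systems of [5] are $1$, $1/2$ and $0$ (Theorems 1, 3 and 4).

## 2 Models and methods

We set $k_B=J=1$, $\beta=1/T$ and $\delta=\beta-\beta_c$. For a system of $N$ sites or particles, define

$$\kappa_k=(-\partial_\beta)^k\ln Z_N,\qquad \psi=\lim_{N\to\infty}N^{-1}\ln Z_N,\qquad c_k=(-\partial_\beta)^k\psi .$$

Throughout, $I\subset(0,\infty)$ is a compact interval with $\beta_c$ in its interior. Its cold part is $I^+=I\cap\{\delta\ge0\}$ and its hot part is $I^-=I\cap\{\delta\le0\}$. A superscript $\pm$ on a function denotes the corresponding one-sided value at $\beta_c$. Constants $C$ do not depend on $N$ or on $\beta\in I$.

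### 2.1 Models

#### 2.1.1 Potts model

The energy is $E=-\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j}$ on the periodic $L\times L$ lattice, with $q\ge5$ states and $N=L^2$. The transition at $\beta_c=\ln(1+\sqrt q)$ is first order [14].

#### 2.1.2 Ising model

On the same lattice, $E=-\sum_{\langle ij\rangle}\sigma_i\sigma_j$ with $\sigma_i=\pm1$. By Onsager's solution [15], $\psi$ is continuously differentiable and

$$c_2=\frac8\pi\ln\frac1{|\delta|}+O(1).\tag{2.1}$$

Both lattice models satisfy

$$\kappa_2\ge N/C\quad\text{on }I.\tag{2.2}$$

To see this, choose a positive fraction of the sites, pairwise nonadjacent, and condition on all other spins. The chosen spins become independent. Each contributes a conditional variance bounded below whenever its four neighbors agree, and that event has probability bounded below.

#### 2.1.3 Ideal three-dimensional Bose gas

We take exactly $N$ bosons in a periodic cube of side $L$, with $N/L^3$ fixed. The levels are $\epsilon_{\mathbf k}=|\mathbf k|^2$, $\mathbf k\in(2\pi/L)\mathbb Z^3$. In the condensed phase $\psi$ is proportional to $\beta^{-3/2}$ [16].

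### 2.2 Methods

#### 2.2.1 The diagnostic and its amplitude

Let $\Sigma_n$ be the $n$th derivative of the canonical entropy $\ln Z_N+\beta\langle E\rangle$ with respect to $\langle E\rangle$. A hierarchy of this kind is proposed in [4]. We have

$$\Sigma_2=-\frac1{\kappa_2},\qquad \Sigma_{n+1}=-\frac{\partial_\beta\Sigma_n}{\kappa_2},\qquad \Sigma_3=\Xi=\tfrac12\partial_\beta\kappa_2^{-2},\qquad \Sigma_4=\frac{\kappa_2\kappa_4-3\kappa_3^2}{\kappa_2^5}.\tag{2.3}$$

By induction, for $n\ge3$ the function $\Sigma_n=F_n(\kappa_2,\dots,\kappa_n)$ equals $\kappa_n/\kappa_2^n$ plus a linear combination of monomials

$$\frac{\kappa_{k_1}\cdots\kappa_{k_m}}{\kappa_2^{\,n+m-1}},\qquad m\ge2,\quad k_i\ge3,\quad\sum_i(k_i-2)=n-2.\tag{2.4}$$

Thus $F_n$ is homogeneous: replacing each $\kappa_k$ by $a\lambda^k\kappa_k$ multiplies it by $a^{1-n}\lambda^{-n}$.

Put $s_n=F_n(c_2,\dots,c_n)$, so that $s_3=c_3/c_2^3$ is the infinite-volume diagnostic. The *amplitude* is

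$$A_N=\max_{\beta\in I}N^2|\Xi|.$$

**Lemma 1.**

(a) Assume (2.2). If $\langle e^{h|E-E_0|}\rangle\le e^M$ for some $E_0$ and $0<h\le1$, then $N^2|\Xi|\le Ch^{-1}[M+\ln(6/h)]$.

(b) If $\kappa_2/N$ takes the values $b_1,b_2$ at points of $I$ at distance at most $d$, then $A_N\ge|b_1^{-2}-b_2^{-2}|/(2d)$.

*Proof.* Let $X=E-E_0$ and $D=2h^{-1}[M+3\ln(6/h)]$. Since $|X|^3\le(6/h)^3e^{h|X|/2}$, we have $\langle|X|^3\mathbf 1_{|X|>D}\rangle\le1$. Hence $|\langle X\rangle|\le2D$ and $|\kappa_3|\le3D\kappa_2+27$, which gives (a). Part (b) is the mean value theorem applied to $\Xi=\frac12\partial_\beta\kappa_2^{-2}$. ∎

To apply (b), we use the fact that the second difference

$$b_N(\beta,h)=\frac{\ln Z_N(\beta+h)+\ln Z_N(\beta-h)-2\ln Z_N(\beta)}{Nh^2}\tag{2.5}$$

is a value of $\kappa_2/N$ in $[\beta-h,\beta+h]$.

#### 2.2.2 Three regimes at phase coexistence

Let $\pi_k(p)$ be the cumulants of a Bernoulli variable of mean $p$, and put $u=p(1-p)$. Then $\pi_2=u$ and $\pi_{k+1}=u\pi_k'$. For $k\ge2$, the ratio $\pi_k/u$ is therefore a polynomial equal to $1$ at $p=0$ and to $(-1)^k$ at $p=1$.

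**Definition.** A transition is of *two-phase type* if:

- $\psi$ is $C^\infty$ on each of $I^\pm$, with $c_2>0$;
- the latent heat $\ell=c_1^--c_1^+$ is positive;
- for some $g>0$ and every $k\ge2$, uniformly on $I$,

$$\kappa_k=Nc_k+(N\ell)^k\pi_k(p)+o(N)+o(N^ku),\qquad p=\frac1{1+ge^{N\ell\delta}}.\tag{2.6}$$

This is the cumulant form of the coexistence picture of [6–9], with $p$ the weight of the hot phase.

On $I^\pm$ introduce $y=N\ell^2u/c_2^\pm$, and define

$$\Phi_2(y)=-\frac1{1+y},\qquad \Phi_{n+1}=\frac{y}{1+y}\Phi_n'.$$

In particular, $\Phi_3=y/(1+y)^3$ and $\Phi_4=y(1-2y)/(1+y)^5$. For $n\ge3$ these are the derivatives of $y=W(e^x)$ with respect to $x$, where $W$ is the Lambert function [17].

By induction, $\Phi_n=yQ_n(y)/(1+y)^{2n-3}$ for a polynomial $Q_n$ with $Q_n(0)=1$ and $\deg Q_n\le n-3$. Since $\Phi_n$ vanishes at $0$ and $\infty$, Rolle's theorem shows inductively that it has exactly $n-3$ positive zeros, all simple.

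**Lemma 2.** At a transition of two-phase type, let $n\ge3$ and take any sequence $\beta_N\in I^\pm$.

(i) If $y\to\infty$, then
$$\Sigma_n=(n-2)!\,(N\ell)^{-n}u^{1-n}\big[(-1)^{n-1}(1-p)^{n-1}-p^{n-1}+o(1)\big].$$

(ii) If $y\to y_0\in(0,\infty)$, then
$$N\Sigma_n\to(\pm\ell)^{n-2}(c_2^\pm)^{1-n}\,\Phi_n(y_0).$$

(iii) If $y\to0$, then
$$N^{n-1}\Sigma_n=s_n+o(1)+(\pm\ell/c_2)^nN^{n-1}u\,[1+o(1)].$$

*Proof.* In case (i), $N=o(N^2u)$, so $\kappa_k=u(N\ell)^k[\pi_k/u+o(1)]$. The number $F_n(\pi_2,\dots,\pi_n)$ is the $n$th derivative of the two-level entropy $-p\ln p-(1-p)\ln(1-p)$. Homogeneity and continuity of $F_n$ give the formula.

In case (ii), $\delta\to0$, and $p$ tends to $0$ on the cold side and to $1$ on the hot side. Hence

$$\kappa_2\sim Nc_2^\pm(1+y_0),\qquad \kappa_k\sim Nc_2^\pm(\pm N\ell)^{k-2}y_0\quad(k\ge3).$$

The operator $y\partial_y$ sends each entry of $(1+y,y,y,\dots)$ to the next. Thus (2.3) gives $F_n(1+y,y,\dots,y)=\Phi_n(y)$, and homogeneity finishes this case.

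In case (iii), $\kappa_2/N=c_2+o(1)$ and

$$\kappa_k/N=c_k+o(1)+(\pm\ell)^kN^{k-1}u\,[1+o(1)].$$

Expand a monomial (2.4). A term with one factor of $u$ is $O(N^{n-2}u)$, since $k_i\le n-1$. A term with several is $O(N^{n-2}(Nu)^2)$. Both are $o(N^{n-1}u)$, so the stated correction comes from $\kappa_n/\kappa_2^n$ alone. ∎

#### 2.2.3 Derivation of the two-phase form for the Potts model

The contour expansion of [8] requires large $q$. To include $q=8$, we verify (2.6) directly.

**Lemma 3.** For every $q\ge5$ and every $I$, the Potts transition is of two-phase type with $g=q$.

*Proof.* Put $v=e^\beta-1=e^t$ and $v_c=\sqrt q$. The random-cluster representation is

$$Z_N=\sum_\omega v^{|\omega|}q^{\mathrm{cl}(\omega)},$$

where $\omega$ is the set of open bonds and $\mathrm{cl}$ counts clusters. Write $\mathbb P_{\rm tor}$ for the measure on the torus, $\mathbb P_U$ for the free measure on a subgraph $U$ of $\mathbb Z^2$, and $\mathbb P=\mathbb P_{\mathbb Z^2}$. We use the FKG inequality, the domain Markov property, monotonicity in $v$ and $U$, and domination by independent percolation of density $v/(1+v)$ [18].

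The main input is the theorem of Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion [14]. For $q>4$ and $v=v_c$, the free and wired measures differ, so $\ell>0$. Moreover, the $\mathbb P$-probability that the origin is connected to graph distance $m$ is $e^{-m/\xi+o(m)}$, where

$$\xi^{-1}=\lambda+2\sum_{j\ge1}\frac{(-1)^j}{j}\tanh(j\lambda)>0,\qquad\cosh\lambda=\frac{\sqrt q}2.$$

FKG gives $\mathbb P(0\leftrightarrow x)^m\le\mathbb P(0\leftrightarrow mx)$. Together with monotonicity and percolation domination, this yields, in the maximum norm,

$$\mathbb P(0\leftrightarrow x)\le\theta^{|x|},\qquad\theta=\min(e^{-1/\xi},4v),\qquad v\le v_c.\tag{2.7}$$

We need a standard consequence.

**(M)** Let $F$ consist of $k$ bonds, and let $U$ contain its $\rho$-neighborhood. The laws of $\omega|_F$ under $\mathbb P_U$ and $\mathbb P$ differ by at most $C_k\rho\theta^\rho$, with $C_k$ independent of $q$.

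Indeed, couple the two measures monotonically while revealing the clusters of the larger configuration that reach the boundary of the neighborhood. If these clusters miss $F$, the remaining conditional measures around $F$ are the same free measure.

A set of $k$ bonds with large diameter $D$ splits into two groups at distance at least $D/k$. These groups are independent under the free measure on disjoint neighborhoods. By (M), the joint cumulant of the bonds is $O(D\theta^{D/4k})$. Hence the sum per site $\Gamma_k(t)$ of all $k$-bond joint cumulants converges uniformly for $t\le t_c$.

Let $r=\lfloor\sqrt L\rfloor$. Let $\mathcal D$ be the event that all open clusters, lifted to the plane, have diameter at most $4r$. Let $\mathcal O$ be the same event for dual clusters. These events are disjoint, and we write $Z_{\mathcal D},Z_{\mathcal O}$ for the restricted partition sums. Call a quantity *negligible* if it is $O(N^{-m})$ for every $m$.

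*Step 1: at $v_c$, the complement of $\mathcal D\cup\mathcal O$ has negligible probability.*

Consider the lifted loops separating open from dual clusters. If all have diameter at most $4r$, their common exterior belongs to one cluster and every other cluster is enclosed by a loop. Then $\mathcal D$ or $\mathcal O$ occurs.

Otherwise, follow a long loop until it first reaches distance $r+4$ from its starting point. The open path and the dual path flanking it both cross an $r\times4r$ or $4r\times r$ rectangle in the short direction. There are $O(Nr^4)$ choices for the rectangle and the four endpoints. Fix one choice, with horizontal crossings, and call the event $B$.

We bound its probability by the chessboard method [19,20], in a form valid for all $L$. In the joint spin–bond (Edwards–Sokal) representation, take as the state of a column its spins and vertical bond variables. The symmetric transfer matrix $\mathsf V$ has dimension at most $(2q)^L$. It is positive semidefinite because the matrix $1+v\delta_{\sigma\sigma'}$ is. Let $\mathsf K$ be the kernel of a slab of width $r$ restricted to $B$, and let $L'$ be the largest multiple of $2r$ not exceeding $L$. Hölder's inequality for Schatten norms gives

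$$\mathbb P_{\rm tor}(B)=\frac{\operatorname{Tr}\mathsf K\mathsf V^{L-r}}{\operatorname{Tr}\mathsf V^L}\le\frac{\|\mathsf K\|_{L'/r}}{\|\mathsf V\|_L^r}=\mathbb P_{L'\times L}(B')^{r/L'}\left(\frac{\|\mathsf V\|_{L'}}{\|\mathsf V\|_L}\right)^r.$$

Here $B'$ is the event that all horizontal reflections of $B$ occur on the $L'\times L$ torus; its weight is $\operatorname{Tr}(\mathsf K\mathsf K^{\mathsf T})^{L'/2r}$. The last factor is at most $(2q)^{rL(1/L'-1/L)}\le C$.

Repeat the argument vertically, with $L''$ the largest multiple of $8r$ not exceeding $L$. For the fully reflected event $B''$ we obtain

$$\mathbb P_{\rm tor}(B)\le C\,\mathbb P_{L'\times L''}(B'')^{4r^2/(L'L'')}.$$

Because the endpoints were fixed, the crossings join under reflection. On $B''$, each horizontal strip of height $4r$ therefore contains an open path and a dual path around the torus.

Cut the torus into a free rectangle, at a cost of at most $(1+v)^{2L}$ in probability. The open paths in the odd strips are separated by the dual paths in the even strips. They give $L''/8r$ distinct clusters joining the left and right sides. Reveal these clusters successively. Each time, the remainder carries a free measure, so (2.7) gives

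$$\mathbb P_{L'\times L''}(B'')\le(1+v)^{2L}\big(L^2\theta^{L'-1}\big)^{L''/8r}.$$

Hence $\mathbb P_{\rm tor}(B)\le C\theta^{r/2}$, which proves Step 1.

*Step 2: the weights of the phases.*

For $\omega\in\mathcal D$, Euler's formula gives $\mathrm{cl}(\omega^*)=\mathrm{cl}(\omega)+|\omega|-N+1$. Therefore

$$Z_{\mathcal O}(q/v)=q^{N+1}v^{-2N}Z_{\mathcal D}(v),\tag{2.8}$$

and $Z_{\mathcal O}=qZ_{\mathcal D}$ at $v_c$. By Step 1 and monotonicity, $\mathbb P_{\rm tor}(\mathcal D)\ge1/(q+2)$ for $t\le t_c$ and large $N$. Thus $N^{-1}\ln Z_{\mathcal D}\to\psi$ for $t\le t_c$. Likewise $N^{-1}\ln Z_{\mathcal O}\to\psi$ for $t\ge t_c$.

*Step 3: cumulants within a phase.*

Let $t\le t_c$ and fix $k$ bonds. Choose a row and a column at distance at least $L/4k$ from all of them. Under $\mathbb P_{\rm tor}(\cdot\mid\mathcal D)$, reveal the clusters meeting this row and column. They extend a distance at most $4r$.

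The remainder is planar and carries a free measure, conditioned on an event whose complement is negligible by (2.7). By (M), the $k$ bonds have the law of their lifts under $\mathbb P$, up to a negligible error. Summing joint cumulants, and using their decay for tuples of large diameter, gives

$$\partial_t^k\ln Z_{\mathcal D}=N\Gamma_k+\text{negligible}\qquad(t\le t_c,\ k\ge1).\tag{2.9}$$

The convergence is uniform, so $\psi$ is smooth up to $t_c$ and $\Gamma_k=\partial_t^k\psi$. By (2.8), the same conclusions hold for $Z_{\mathcal O}$ when $t\ge t_c$.

*Step 4: combining the phases.*

We treat the hot side. The cold side follows by exchanging $\mathcal D$ and $\mathcal O$.

In the window $0\le t_c-t\le K\ln N/N$, probabilities differ from their values at $t_c$ by a factor of at most $N^{2K}$. Negligible events therefore stay negligible. In particular, we may replace $Z_N$ by $Z_{\mathcal D}+Z_{\mathcal O}$ when computing cumulants.

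At $t_c$, conditionally on $\mathcal O$, all cumulants of $|\omega|$ are $O(N)$, so its central moments of order $2j$ are $O(N^j)$. Deviations exceeding $N^{2/3}$ from this mean are thus negligible throughout the window. With (2.9), this shows that $G=\ln(Z_{\mathcal O}/Z_{\mathcal D})$ satisfies

$$\partial_\beta G=N\ell+O(N^{2/3}),\qquad\partial_\beta^jG=O(N^{2j/3})\quad(j\ge2),\qquad G=\ln q+N\ell\delta+o(1).$$

On the hot side, every derivative of $\ln(1+e^G)$ with respect to $G$ is $O(u)$. The derivative of order $k\ge2$ is $(-1)^k\pi_k(p)+o(u)$. The chain rule gives

$$(-\partial_\beta)^k\ln(1+e^G)=(N\ell)^k\pi_k(p)+o(N^ku).$$

Together with (2.9), this proves (2.6) in the window.

Finally, choose $K$ so that $\mathbb P_{\rm tor}(\mathcal D^c)$ and $u$ are $O(N^{-k})$ at the edge of the window. Both decrease as $t$ decreases further. Beyond the window, $\kappa_k=Nc_k+O(1)$ and $N^ku=O(1)$, so (2.6) holds there too. Positivity of $c_2$ follows from (2.2). ∎

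#### 2.2.4 Pure-phase cumulants at large $q$

**Lemma 4.** As $q\to\infty$, for $k=2,3,4$ and uniformly in $\beta$,

$$c_k=\big[1+O(q^{-1/2})\big]\times\begin{cases}4^k\,q\,v^{-4},&\beta\ge\beta_c,\\ (-1)^k\,2e^\beta/q,&0<\beta\le\beta_c.\end{cases}\tag{2.10}$$

The one-sided values at $\beta_c$ obey the same formulas for every fixed $k\ge2$.

At $\beta_c$ these agree with the leading series coefficients in [11].

*Proof.* Let $v\le v_c$ and $\varepsilon=v^4q^{-7/2}$. In this proof constants are independent of $q$. Since $\xi^{-1}=\frac12\ln q+O(1)$, we have $\theta\le C\min(v,q^{-1/2})$ and hence $\theta^{11}=O(\varepsilon)$. By (M), $\Gamma_k$ can be computed to accuracy $O(\varepsilon)$ from finitely many joint cumulants in a free box $U$ whose size depends only on $k$.

Give each bond of $U$ its own complex parameter $v_b=e^{t_b}$ with $|t_b-t|\le1$. If $\omega$ has $m$ independent cycles, its weight divided by $q^{|U|}$ is $q^m\prod_{b\in\omega}(v_b/q)$, where $|U|$ counts sites. For $m\ge1$ this is

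$$O\big(v^4q^{-3}\,q^{\,m+1-|\omega|/2}\big).$$

Counting the sides of all faces gives $2|\omega|\ge4m+4$, with equality only for a single plaquette. Every other configuration containing a cycle thus contributes $O(\varepsilon)$. Therefore

$$\ln Z_U=|U|\ln q+\sum_b\ln(1+v_b/q)+q^{-3}\sum_{\square}\prod_{b\in\square}v_b+O(\varepsilon).$$

Cauchy's estimates allow differentiation in the $t_b$. For $\chi=\psi-\ln q-2\ln(1+v/q)$ we obtain

$$\partial_t^k\chi=4^kv^4q^{-3}\big[1+O(q^{-1/2})\big],\qquad k\ge1.$$

Now use $\partial_\beta=(1+1/v)\partial_t$. On the hot side, $\partial_\beta^k\chi=O(e^{4\beta}q^{-3})$ whenever $k\le4$ or $v\ge1$. The term $2\ln(1+v/q)$ then dominates and gives the second formula. On the cold side, (2.8) gives $\psi=2\beta+\chi(q/v)$, which yields the first. ∎

## 3 Canonical morphologies and their size dependence

### 3.1 Spikes and paired extrema at a first-order phase transition: Potts model

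Define the pure-phase discriminants

$$\Delta^\pm=3(c_3^\pm)^2-c_2^\pm c_4^\pm=-(c_2^\pm)^5s_4^\pm.$$

**Theorem 1.** Consider a transition of two-phase type.

(a) Uniformly on $I^\pm$,

$$N\Xi=\pm\frac{\ell}{(c_2^\pm)^2}\,\frac{y}{(1+y)^3}+o(1).\tag{3.1}$$

Consequently,

$$\frac{A_N}N\to\frac{4\ell}{27\min(c_2^+,c_2^-)^2}.\tag{3.2}$$

(b) Suppose $s_4$ has no zero on $I^\pm$. This holds for small $I$ whenever $\Delta^\pm\ne0$. For large $N$, the critical points of $\Xi$ in $I$ are nondegenerate and are exactly the following.

- There are two *spikes*, a maximum on the cold side and a minimum on the hot side, at
$$N\ell\delta=-\ln g\pm\ln\frac{2\ell^2N}{c_2^\pm}+o(1).\tag{3.3}$$
Their heights satisfy $N\Xi\to\pm4\ell/[27(c_2^\pm)^2]$.

- On each side with $\Delta^\pm>0$ there is one *outer extremum*, a minimum on the cold side or a maximum on the hot side, at
$$N\ell\delta=-\ln g\pm\ln\frac{c_2^\pm\ell^4N^3}{\Delta^\pm}+o(1).\tag{3.4}$$
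Its height satisfies $N^2\Xi\to s_3^\pm$.

(c) More generally, let $n\ge3$ and suppose $s_{n+1}$ has no zero on $I^\pm$. For large $N$, the critical points of $\Sigma_n$ in $I$ are nondegenerate and are exactly:

- $n-2$ on each side, at which $y$ tends to the positive zeros of $\Phi_{n+1}$;
- one at $p\to1/2$, if $n$ is even;
- one outer extremum on each side with $(\pm1)^{n+1}s_{n+1}^\pm<0$, at

$$N\ell\delta=-\ln g\pm\ln\frac{(\ell/c_2^\pm)^{n+1}N^n}{|s_{n+1}^\pm|}+o(1).\tag{3.5}$$

*Proof.* Every sequence in $I^\pm$ has a subsequence in one of the regimes of Lemma 2. In regime (ii), the lemma gives (3.1). In regime (i), $N\Xi=O(y^{-2})$, and in regime (iii), $N\Xi=O(N^{-1}+y)$. Both sides of (3.1) tend to zero in these two cases. This proves (3.1). The maximum of $y/(1+y)^3$ is $4/27$, attained at $y=1/2$, and (3.2) follows.

We next prove (c). By (2.3), the critical points of $\Sigma_n$ are the zeros of $\Sigma_{n+1}$. Apply Lemma 2 to a sequence of such zeros.

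In regime (i), we need $(-1)^n(1-p)^n-p^n\to0$. Thus $n$ is even and $p\to1/2$. Near that point $\Sigma_{n+2}<0$.

In regime (ii), $y_0$ must be one of the $n-2$ positive zeros of $\Phi_{n+1}$. These are simple, so $\Phi_{n+2}(y_0)\ne0$.

In regime (iii), put $z=N^nu$. The equation becomes

$$s_{n+1}+o(1)+(\pm\ell/c_2)^{n+1}z\,[1+o(1)]=0.$$

Since $s_{n+1}$ has no zero, $z$ stays bounded away from $0$ and $\infty$. Hence $\delta\to0$, the stated sign condition is necessary, and

$$z\to|s_{n+1}^\pm|(c_2^\pm/\ell)^{n+1}.$$

For $z$ near this value, Lemma 2(iii) also gives

$$N^{n+1}\Sigma_{n+2}\sim(\pm\ell/c_2^\pm)^{n+2}Nz,\qquad N^{n-1}\Sigma_n\to s_n^\pm.\tag{3.6}$$

So zeros can accumulate only at the listed locations. At each location, the limiting expression for $\Sigma_{n+1}$ changes sign in the relevant variable $p$, $y$ or $z$, so a zero exists. In a fixed neighborhood in that variable, $\partial_\beta\Sigma_{n+1}=-\kappa_2\Sigma_{n+2}$ does not vanish. The zero is therefore unique and simple. Finally, when $u\to0$ we have $N\ell\delta=-\ln g\pm\ln(1/u)+o(1)$, which gives (3.5).

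Part (b) is the case $n=3$. The types of the extrema follow from (3.1), (3.6) and the identity $\partial_\beta^2\Xi=\kappa_2^2\Sigma_5$ at a critical point. ∎

For the Potts model we can also describe the curve away from the transition.

**Theorem 2.** Theorem 1 applies to the Potts model for every $q\ge5$, with $g=q$. In addition:

(a) If $\Delta^+<0$, then $s_3$ has a local minimum in $(\beta_c,\infty)$, and for all large $N$ so does $\Xi$, within a fixed compact subset. If $\Delta^-<0$, the same holds with a local maximum in $(0,\beta_c)$.

(b) There is $q_0$ such that for $q\ge q_0$ the function $s_3$ is negative and strictly increasing on $(0,\beta_c)$, and positive and strictly increasing on $(\beta_c,\infty)$. It has a finite jump at $\beta_c$, with $s_3^-\sim-q/4$ and $s_3^+\sim q^2/64$ as $q\to\infty$.

(c) For $q\ge q_0$, every $I$ and all sufficiently large $N$, $\Xi$ has exactly four critical points in $I$. In order of increasing temperature, they are a positive minimum at $T_{\rm ind}$, a positive spike, a negative spike and a negative maximum at $T_{\rm dep}$. Moreover,

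$$T_c-T_{\rm ind}\sim T_{\rm dep}-T_c\sim\frac{3T_c^2}{\ell}\,\frac{\ln N}{N}.\tag{3.7}$$

(d) For fixed $n\ge3$ and large $q$, the outer extrema (3.5) exist on both sides if $n$ is odd and on neither side if $n$ is even.

*Proof.* The first statement is Lemma 3. We use $\partial_\beta s_3=-c_2s_4$ throughout.

(a) If $\Delta^+<0$, then $s_3$ initially decreases to the right of $\beta_c$. It is unbounded above as $\beta\to\infty$. Otherwise $s_3=\frac12\partial_\beta c_2^{-2}$ would give $c_2\ge C^{-1}\beta^{-1/2}$ for large $\beta$, whereas $c_2$ is integrable because the energy per site is bounded. Hence $s_3$ has an interior minimum.

If $\Delta^-<0$, then $s_3$ decreases just to the left of $\beta_c$. The convergent high-temperature expansion is

$$\psi=\ln q+2\ln(1+v/q)+(q-1)v^4/q^4+O(v^5).$$

At $\beta=0$ it gives

$$c_2c_4-3c_3^2=\frac{8(q-1)^2}{q^4}\left[\frac{3(q+1)}{q^2}-1\right]<0.$$

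Thus $s_3$ increases near $0$ and has an interior maximum.

In both cases there is a compact interval, not containing $\beta_c$, on which the interior extreme value differs strictly from both endpoint values. By (2.6), $N^2\Xi\to s_3$ uniformly there, so the extremum persists for large $N$.

(b) and (c). By Lemma 4, $3c_3^2-c_2c_4=2c_3^2[1+O(q^{-1/2})]$ at every temperature. Hence $s_4<0$ on both sides for large $q$. The signs and limiting values of $s_3$ follow from (2.10). Theorem 1(b) now applies to every $I$, and (3.4) gives (3.7).

(d) At $\beta_c$, Lemma 4 gives $c_k\sim a\lambda^k$ with $a>0$, where $\lambda=4$ on the cold side and $\lambda=-1$ on the hot side. The Poisson entropy $E-E\ln E$ shows that $F_{n+1}(1,\dots,1)=(-1)^n(n-1)!$. By homogeneity, $(\pm1)^{n+1}s_{n+1}^\pm$ has the sign of $(-1)^n$. ∎

### 3.2 Sublinear amplitude at a second-order phase transition: Ising model

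**Theorem 3.**

(a) Consider any system satisfying (2.2) for which $\psi$ exists and is differentiable on a neighborhood of $I$. Then $A_N=o(N)$.

(b) If, in addition, $c_2$ has distinct finite positive one-sided limits at $\beta_c$, then $A_N\to\infty$.

(c) For the Ising model and large $L$,

$$\frac{L}{C(\ln L)^3}\le A_N\le CL\ln L.\tag{3.8}$$

*Proof.* (a) By convexity, $\psi'$ is continuous and $N^{-1}\ln Z_N\to\psi$ locally uniformly. Given $\varepsilon>0$, choose a small $h$ such that $\psi(\beta\pm h)-\psi(\beta)\mp h\psi'(\beta)\le\varepsilon h/2$ on $I$. For large $N$,

$$\big\langle e^{h|E+N\psi'|}\big\rangle\le\sum_\pm\frac{Z_N(\beta\pm h)}{Z_N(\beta)}e^{\mp hN\psi'}\le e^{\varepsilon hN}.\tag{3.9}$$

Lemma 1(a) gives $\limsup A_N/N\le C\varepsilon$.

(b) Apply Lemma 1(b) to the values $b_N(\beta_c\pm2h,h)$. For small $h$ their limits are close to $c_2^\pm$, so $\liminf A_N\ge1/(Ch)$. Let $h\to0$.

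(c) We first show that, uniformly on compact sets of temperatures,

$$\ln Z_N=N\psi+O(1).\tag{3.10}$$

Kaufman's formula [21,12] reads

$$Z_N=\tfrac12(2\sinh2\beta)^{N/2}(Y_1+Y_2+Y_3\pm Y_4),\qquad\cosh\gamma(\varphi)=\cosh2\beta\coth2\beta-\cos\varphi,$$

with $\gamma\ge0$ and the sign that of $\delta$. Here $Y_1$ and $Y_2$ are the products of $2\cosh(L\gamma/2)$ and $2\sinh(L\gamma/2)$ over $\varphi=(2j+1)\pi/L$, $0\le j<L$. The products $Y_3$ and $Y_4$ are the same over $\varphi=2j\pi/L$. The sum in parentheses lies between $Y_1$ and $2(Y_1+Y_3)$.

Since $\cosh2\beta\coth2\beta\ge2$, we have $\gamma\ge|\varphi|/C$ on $[-\pi,\pi]$ and $|\gamma'|\le1$. Also $(\gamma')^2$ is a rational function of $\cos\varphi$ of degree at most two, so $\gamma'$ has uniformly bounded variation. The trapezoidal rule then gives $\ln Y_{1,3}=\frac N{4\pi}\int_0^{2\pi}\gamma\,d\varphi+O(1)$, which proves (3.10).

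By (2.1) and (3.10), the middle expression in (3.9) with $h=1/L$ is at most $L^C$. Lemma 1(a) gives the upper bound.

The same two equations give $b_N(\beta_c,h)=\frac8\pi\ln(1/h)+O(1)$, uniformly for small $h\ge1/L$. Take $h=1/L$ and $h=K/L$ with $K$ a large constant. The two values are asymptotic to $\frac8\pi\ln L$, differ by at least $1$, and are attained within distance $2K/L$ of each other. Lemma 1(b) gives the lower bound. ∎

### 3.3 Bounded amplitude at a third-order phase transition: ideal Bose gas

Theorem 2 shows that a finite jump in the limiting curve can conceal diverging spikes. The Bose gas has no such spikes.

**Theorem 4.** For the canonical ideal Bose gas, $C^{-1}\le A_N\le C$ for large $N$.

*Proof.* Fix $\beta\in I$, and put $x_{\mathbf k}=\beta\epsilon_{\mathbf k}+\mu$ and $f(x)=-\ln(1-e^{-x})$. Take independent geometric occupation numbers with ratios $e^{-x_{\mathbf k}}$, and choose $\mu>0$ so that their sum has mean $N$. Then $\mu\le C$.

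For a constant $a$ to be chosen, let $x_{\mathbf k}(\eta)=x_{\mathbf k}+\eta(\epsilon_{\mathbf k}-a)$. Let $P(\eta)$ be the corresponding probability that the sum equals $N$. For small $\eta$,

$$\ln Z_N(\beta+\eta)=N(\mu-a\eta)+\sum_{\mathbf k}f(x_{\mathbf k}(\eta))+\ln P(\eta),\tag{3.11}$$

$$P(\eta)=\int_{-\pi}^{\pi}e^{\Lambda-iN\varphi}\frac{d\varphi}{2\pi},\qquad\Lambda=\sum_{\mathbf k}\big[f(x_{\mathbf k}(\eta)-i\varphi)-f(x_{\mathbf k}(\eta))\big].$$

We show that $P^{(j)}(0)/P(0)=O(L^j)$ for $j\le3$. All estimates below are at $\eta=0$.

*Mode sums.* The series $f(x)=\sum_{n\ge1}e^{-nx}/n$ gives

$$|f^{(j)}(x-i\varphi)|\le|f^{(j)}(x)|\le Cx^{-j}e^{-x/2}\qquad(j\ge1).$$

Let $\nu=\max(\mu,L^{-2})$. Comparison with an integral yields

$$\sum_{\mathbf k\ne0}x_{\mathbf k}^{-j}e^{-x_{\mathbf k}/2}\le\begin{cases}CN,&j=0,1,\\CN\nu^{3/2-j},&j\ge2.\end{cases}\tag{3.12}$$

If $\mu\ge L^{-2}$, the zero mode can be included in these bounds.

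Put $\tau^2=N\nu^{-1/2}$ and $z=\tau\varphi$. For a suitable constant $C_0$, the modes with $0<\epsilon_{\mathbf k}\le C_0\nu$ number at least eight and at least $N\nu^{3/2}/C$. Each has $f''\ge\nu^{-2}/C$. The particle-number variance therefore satisfies $\sigma^2=\sum f''(x_{\mathbf k})\asymp\mu^{-2}+\tau^2$. Using these modes, Bernoulli's inequality and the zero mode, we also get

$$|e^\Lambda|=\prod_{\mathbf k}\big[1+4\sin^2(\varphi/2)f''(x_{\mathbf k})\big]^{-1/2}\le C(1+|z|)^{-8}\min(1,\mu/|\varphi|).\tag{3.13}$$

*Lower bound on $P$.* The particle number has a log-concave distribution with integer mean $N$. Jensen's inequality gives $\ln P(0)\ge-H$, where $H$ is its Shannon entropy. The standard bound $H\le\frac12\ln[2\pi e(\sigma^2+1/12)]$ [22] then gives $P(0)\ge1/(C\sigma)$.

*Derivatives of $P$.* Write $M_{j,m}=\sum|\epsilon_{\mathbf k}-a|^j|f^{(m)}(x_{\mathbf k})|$, so that $|\partial_\eta^j\Lambda|\le|\varphi|M_{j,j+1}$.

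If $\mu<L^{-2}$, take $a=0$. Then $\tau\asymp L^2$, $\sigma\asymp1/\mu$ and $M_{j,j+1}=O(N)$. Hence $|\partial_\eta^j\Lambda|\le CL|z|$.

If $\mu\ge L^{-2}$, then $\sigma\asymp\tau$. Choose $a$ so that $\sum(\epsilon_{\mathbf k}-a)f''(x_{\mathbf k})=0$. This cancels the term of $\partial_\eta\Lambda$ that is linear in $\varphi$, so $|\partial_\eta\Lambda|\le\varphi^2M_{1,3}$. By (3.12), $a=O(\mu^{1/2})$ and

$$M_{1,3}\le CN/\mu,\qquad M_{2,3}\le CN\mu^{-1/2},\qquad M_{3,4}\le CN/\mu.$$

The first three derivatives of $\Lambda$ are thus bounded by $CLz^2$, $CL^2|z|$ and $CL^3|z|$, respectively.

In both cases,

$$|\partial_\eta^je^\Lambda|\le CL^j|z|(1+|z|)^5|e^\Lambda|,\qquad j=1,2,3.$$

Integrating with (3.13) gives $|P^{(j)}(0)|\le CL^j\min(\tau^{-1},\mu)\le CL^j/\sigma$, as required.

*Cumulants.* Equation (3.11) now gives

$$\kappa_2=M_{2,2}+O(L^2),\qquad|\kappa_3|\le M_{3,3}+O(L^3).$$

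By (3.12), $M_{3,3}=O(N)$. For any $a$, a positive fraction of the modes with $1\le\epsilon_{\mathbf k}\le2$ have $|\epsilon_{\mathbf k}-a|\ge1/4$, so $M_{2,2}\ge N/C$. This proves $A_N\le C$.

For the lower bound, apply Lemma 1(b) and (2.5), with a fixed small $h$, at two temperatures in the condensed phase. There $c_2\propto\beta^{-7/2}$ is not constant. ∎

### 3.4 Amplitude-based description of the three transitions

Table 1 collects the results. The limiting curves for the Ising model and the Bose gas are those reported in [5]. The other entries are proved above.

**Table 1.** Limiting shape and finite-size amplitude of the diagnostic.

| Phase transition | System | Limiting curve $s_3$ | Amplitude $A_N$ |
|---|---|---|---|
| First order | Potts, any $q\ge5$ | Finite one-sided limits; an extremum on each side with $\Delta^\pm<0$ | $\sim\dfrac{4\ell N}{27\min(c_2^+,c_2^-)^2}$ |
| First order | Potts, large $q$ | Jump, no extremum | As above |
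| Second order | 2D Ising | Divergence, paired extrema | $N^{1/2+o(1)}$ |
| Third order | Ideal 3D Bose gas | Jump | $\asymp1$ |

## 4 Discussion

The two length scales in (3.3) and (3.4) have a simple origin. A minority phase of weight $u$ adds about $(N\ell)^ku$ to the magnitude of $\kappa_k$, against a background of order $N$. It begins to dominate the variance at $u\asymp N^{-1}$, which produces the spikes. It already competes in $\kappa_4$, and hence in the slope of $\Xi$, at $u\asymp N^{-3}$. An outer extremum forms exactly when this contribution opposes the pure-phase slope.

Paired extrema at a first-order transition can therefore have two different origins. When $\Delta^\pm>0$, rare appearances of the other phase create an extremum that merges with $T_c$. When $\Delta^\pm<0$, the Potts model has an extremum belonging to the pure phase itself. In the first case the height of $N^2\Xi$ still converges, so a height that is stable in system size is not evidence of a separate transition. One must follow the position, for which (3.4) gives a quantitative test.

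Several questions remain. For $q=8$, the profile (3.1) and the amplitude (3.2) are unconditional, but we have not determined the signs of $\Delta^\pm$; they can be estimated from the series in [11]. The threshold $q_0$ is not explicit, and (3.8) leaves a logarithmic gap. Finally, the exponents $1/2$ and $0$ are proved for the two benchmark models only. We do not claim that bounded amplitude characterizes third order in general.

## 5 Conclusion

We have determined the complete local finite-size morphology of $\Xi$ and its higher-order analogues at nondegenerate first-order transitions of two-phase type. For the Potts model at large $q$, the independent and dependent third-order signals are present on every sufficiently large torus but vanish into the primary transition at rate $\ln N/N$. The amplitude of the same diagnostic distinguishes two-phase coexistence from transitions without latent heat, and it separates the Potts, Ising and Bose benchmarks by the exponents $1$, $1/2$ and $0$.
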